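\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}

\title[A retract of the Gordian complex]{Colorings of knots and a non-simply connected retract of the Gordian complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that the Gordian complex of knots is not simply connected. More precisely, it retracts onto a product of two infinite ladders, so that its first and second homology groups have infinite rank. The retraction comes from Fox colorings. Using colorings by transpositions, we also show that the homotopy type of the complex survives the removal of any set of knots of bounded bridge number.
\end{abstract}
\maketitle

\section{Introduction}

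The Gordian complex $\G$ has one vertex for each knot type in $S^3$. A finite set of knots spans a simplex if any two of them differ by one crossing change. Its 1-skeleton is the Gordian graph, whose path metric we denote by $d$. The complex is connected, since every knot can be changed into the trivial knot $O$. It was introduced by Hirasawa and Uchida, who showed that every edge lies in simplices of all positive dimensions~\cite{HU}. Miller recently extended this to arbitrary simplices and determined the local topology of $\G$: it is a manifold modeled on $\R^\infty$~\cite{Mi}. On a large scale, the Gordian graph contains quasi-isometric copies of $\Z^n$ for every $n$~\cite{GG}. These results leave open whether $\G$ is contractible, or even simply connected. Indeed, we know of no earlier result on its homotopy or homology groups in positive degree. In this note we answer both questions in the negative.

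Let $\Lambda$ be the infinite ladder, with vertex set $\{0,1,2,\ldots\} \times \{+,-\}$:
$$\begin{array}{ccccccc}
(0,+) & \text{---} & (1,+) & \text{---} & (2,+) & \text{---} & \cdots \\
| & & | & & | & & \\
(0,-) & \text{---} & (1,-) & \text{---} & (2,-) & \text{---} & \cdots
\end{array}$$
Its fundamental group is the free group $F_\infty$ of countably infinite rank.

\begin{theorem} The Gordian complex $\G$ retracts onto a subcomplex homeomorphic to $\Lambda \times \Lambda$. In particular, $F_\infty \times F_\infty$ is a retract of $\pi_1(\G)$, and the groups $H_1(\G;\Z)$ and $H_2(\G;\Z)$ have infinite rank.
\end{theorem}

Thus the $\R^\infty$-manifold $\G$ is not $\R^\infty$, nor is it homotopy equivalent to a graph. An explicit loop of infinite order in homology runs through the four knots $O$, $3_1$, $3_1 \# 4_1$, $4_1$.

Our second theorem builds on work of Baader and Kjuchukova~\cite{BK}, who explore the Gordian graph by following colorings through crossing changes, and who move about in it by adding knots of unknotting number one with prescribed colorings. They call a knot $\binom{m}{2}$-colorable if its group has a surjection onto the symmetric group $S_m$ taking meridians to transpositions. Let $\G_n \subset \G$ be the full subcomplex spanned by the knots with this property for some $m \geq n$. The key step of~\cite{BK} replaces a knot on a path by a colorable knot with the same two neighbors. It shows that the 1-skeleton of $\G_n$ is isometrically embedded. We carry out this step for any finite number of neighbors, and obtain the following.

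\begin{theorem} For every $n$, each full subcomplex of $\G$ that contains $\G_n$ is a deformation retract of $\G$.
\end{theorem}

A $\binom{m}{2}$-colorable knot has bridge number at least $m-1$, as this many transpositions are needed to generate $S_m$. Hence deleting any set of knots of bounded bridge number does not affect the homotopy type of $\G$. In particular, the loops and tori of Theorem~1 are no accident of small knots.

Theorem~1 is proved in Sections~2 and~3, and Theorem~2 in Section~4. We do not determine the full homotopy type of $\G$; the last section describes what is missing.

\section{Dihedral quotients of knot groups}

Let $p$ be a prime with $p \equiv 1 \pmod 4$, so that $-1$ is a square in $\F_p$. The Fox $p$-colorings of a knot $K$ are the homomorphisms from its group to the dihedral group of order $2p$ that take meridians to reflections. To count them, choose a Seifert matrix $V$ for $K$, of size $2g$, and consider the symmetric bilinear form
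$$Q=\tfrac12 (V+V^T)$$
on $\F_p^{2g}$. Let $\nu$ be the dimension of its radical. Since $V+V^T$ presents the first homology of the double branched cover, $K$ has $p^{\nu+1}$ colorings. The form $Q$ also carries a sign: it descends to a non-degenerate form modulo the radical, and we let $\delta$ be the Legendre symbol of the determinant of that form. The zero-dimensional form has determinant one. We define
$$\lambda_p(K)=(\nu,\delta),$$
and view this pair as a vertex of $\Lambda$.

Any two Seifert matrices for $K$ are related by congruences, elementary enlargements and their inverses~\cite[Chapter~8]{Li2}. An enlargement adds a hyperbolic plane to $Q$, as an orthogonal summand. The determinant of this plane is $-1$ up to squares, hence a square. Therefore $\lambda_p$ is a knot invariant. Two properties follow directly from the definition:
\begin{enumerate}
\item under connected sum, $\nu$ is additive and $\delta$ is multiplicative;
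\item $\nu>0$ if and only if $p$ divides $\det K=|\det(V+V^T)|$; otherwise $\delta$ is the Legendre symbol of $\det K$.
\end{enumerate}
In particular, $\lambda_p(O)=(0,+)$. We need one more property:
\begin{enumerate}
\setcounter{enumi}{2}
\item if $d(K,K')=1$, then $\lambda_p(K)$ and $\lambda_p(K')$ are equal or adjacent in $\Lambda$.
\end{enumerate}

To prove (3), realize the crossing change by a $\pm 1$-surgery on a crossing circle $C$ that has linking number zero with $K$. Choose a Seifert surface for $K$ disjoint from $C$. After the surgery it is a Seifert surface for $K'$, and the two forms are related by
$$Q'(x,y)=Q(x,y)+\varepsilon\, l(x)\, l(y),$$
where $\varepsilon=\pm 1$ and $l$ is the linking number with $C$. The ranks of $Q$ and $Q'$ thus differ by at most one. We consider two cases.

\smallskip
\noindent
1) The ranks agree. Then $\lambda_p(K)$ and $\lambda_p(K')$ lie on the same rung of $\Lambda$.

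\smallskip
\noindent
2) The ranks differ. By symmetry, we may suppose that $Q'$ has the larger rank. Then $l$ does not vanish on the radical of $Q$, for otherwise this radical would lie in that of $Q'$. Pick $v$ in the radical of $Q$ with $l(v)=1$. The decomposition
$$\F_p^{2g}=\ker l \oplus \F_p v$$
is orthogonal for both forms. They agree on $\ker l$, while $Q(v,v)=0$ and $Q'(v,v)=\varepsilon$. Since $\varepsilon$ is a square, the two forms have the same sign $\delta$. Hence $\lambda_p(K)$ and $\lambda_p(K')$ are joined by a horizontal edge.

\smallskip
This proves (3). Now $\Lambda$ contains no triangles, so $\lambda_p$ sends the vertices of any simplex of $\G$ into a single edge. It therefore extends to a simplicial map
$$\lambda_p \colon \G \longrightarrow \Lambda.$$

This already shows that $\G$ is not simply connected. The trefoil has determinant $3$, so $\lambda_5(3_1)=(0,-)$. The figure-eight knot has determinant $5$ and is adjacent to $O$, so $\lambda_5(4_1)=(1,+)$, by (2) and (3). By (1), the loop $O$, $3_1$, $3_1 \# 4_1$, $4_1$ is mapped homeomorphically onto the first square of the ladder.

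\begin{remark} As a bound on the Gordian distance, property (3) belongs to a well-known circle of ideas, and we claim no novelty for it. The estimate for $\nu$ goes back to Wendt~\cite{We}. Quadratic residue conditions appear in the linking form obstructions of Lickorish~\cite{Li1} and Murakami~\cite{Mu}. For $p=5$, the number of colorings and a sign are encoded in a special value of the Kauffman polynomial~\cite{Jo,Ro}. Stoimenow~\cite{St} applied this value to unknotting numbers, following Traczyk's treatment of the case $p=3$~\cite{Tr}. The new observation is that such an obstruction defines a map from all of $\G$ to a space with non-trivial topology.
\end{remark}

\section{Constructing essential tori}

In this section we find a right inverse for the map
$$\lambda=(\lambda_5,\lambda_{29}) \colon \G \longrightarrow \Lambda \times \Lambda.$$
Connected sums will provide the vertices and edges. The difficulty lies in the 2-cells. We have just seen that a square $O$, $A$, $A \# B$, $B$ need not bound a disc in $\G$. It does so, however, if $A$ and $B$ are adjacent. We therefore look for two pairs of knots with unknotting number one, each pair detected by only one of the two primes, such that both knots of the first pair are adjacent to both knots of the second.

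Write $[a_1,\ldots,a_k]$ for the numerator closure of the rational tangle with twist regions $a_1,\ldots,a_k$ and fraction $a_1+1/(a_2+\cdots+1/a_k)$. By Conway's theorem~\cite{Co,KL}, the fraction determines the tangle; zero and negative entries are allowed. The absolute value of the numerator is the determinant of the knot, and the knot is trivial if that value is one. Lowering a positive entry by two amounts to one crossing change. We use the following four knots, with the chiralities given by these formulas:
\begin{align*}
4_1&=[2,2], & 5_2&=[3,2], & 7_6&=[2,2,1,2], & 8_{13}&=[3,1,1,1,2].
\end{align*}
Their fractions are $5/2$, $7/2$, $19/8$ and $29/8$. The crossing changes we need are listed below.
$$\begin{array}{c|c|c|c}
\text{knot} & \text{after the change} & \text{fraction} & \text{neighbor} \\ \hline
4_1 & [0,2] & 1/2 & O \\
5_2 & [3,0] & 1/0 & O \\
7_6 & [2,2,-1,2] & 1/0 & O \\
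7_6 & [2,2,1,0] & 5/2 & 4_1 \\
7_6 & [2,0,1,2] & 7/2 & 5_2 \\
8_{13} & [3,-1,1,1,2] & 1/2 & O \\
8_{13} & [3,1,-1,1,2] & 5/2 & 4_1 \\
8_{13} & [3,1,1,1,0] & 7/2 & 5_2
\end{array}$$
Hence $O,A,B$ span a 2-simplex whenever $A \in \{4_1,5_2\}$ and $B \in \{7_6,8_{13}\}$.

Modulo $5$, the determinants $19$ and $29$ are squares, while $7$ is not. Modulo $29$, we have $5 \equiv 11^2$ and $7 \equiv 6^2$, while $19$ is not a square. As before, properties (2) and (3) determine the invariants:
$$\begin{array}{c|cccc}
 & 4_1 & 5_2 & 8_{13} & 7_6 \\ \hline
\lambda_5 & (1,+) & (0,-) & (0,+) & (0,+) \\
\lambda_{29} & (0,+) & (0,+) & (1,+) & (0,-)
\end{array}$$
For integers $a,c \geq 0$ and $b,e \in \{0,1\}$, form the iterated connected sum
$$K(a,b,c,e)=4_1^{\,a} \,\#\, 5_2^{\,b} \,\#\, 8_{13}^{\,c} \,\#\, 7_6^{\,e}.$$
By (1), its image under $\lambda$ is $\big((a,(-1)^b),(c,(-1)^e)\big)$. This defines a right inverse $\iota$ of $\lambda$ on the vertices of $\Lambda \times \Lambda$.

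A 2-cell of $\Lambda \times \Lambda$ is a product of two edges. The images of its corners under $\iota$ have the form
$$K, \quad K \# A, \quad K \# B, \quad K \# A \# B,$$
with $A \in \{4_1,5_2\}$ and $B \in \{7_6,8_{13}\}$. Cut the cell along the diagonal joining the second and third corners. Since $O,A,B$ are pairwise adjacent, both triples
$$\{K,\, K \# A,\, K \# B\} \quad \text{and} \quad \{K \# A,\, K \# B,\, K \# A \# B\}$$
span simplices of $\G$. Doing this in every cell, we obtain a triangulation of $\Lambda \times \Lambda$ on which $\iota$ extends to a simplicial embedding into $\G$. The composition $\lambda \circ \iota$ maps each triangle affinely into the square that contains it, and fixes its vertices. It is therefore the identity, and $\iota \circ \lambda$ retracts $\G$ onto the image of $\iota$. Finally, $\pi_1(\Lambda \times \Lambda)=F_\infty \times F_\infty$, and the first two homology groups of $\Lambda \times \Lambda$ are free abelian of infinite rank, by the K\"unneth formula. Theorem~1 follows.

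\section{Constructing colored neighbors}

Theorem~2 rests on the following statement.

\smallskip
\noindent
$(*)$ \emph{Let $r \geq 3$, and let $K,K_1,\ldots,K_r$ be knots, not necessarily distinct, with $d(K,K_i) \leq 1$ for all $i$. Then there is a $\binom{r+2}{2}$-colorable knot $\widetilde K$ with $d(\widetilde K,K_i) \leq 1$ for all $i$.}

\smallskip
We first deduce the theorem. Let $\mathcal H \subset \G$ be a full subcomplex containing $\G_n$. Consider a map $f \colon (D^k,\partial D^k) \to (\G,\mathcal H)$, which we may take to be simplicial. Suppose that a vertex $v$ has its image outside $\mathcal H$; then $v$ is an interior vertex. Apply $(*)$ to $K=f(v)$ and to a list that consists of $f(v)$ and the images of all neighbors of $v$, repeated often enough to have $r \geq \max(3,n)$. Define $f'$ by $f'(v)=\widetilde K$, and by $f'=f$ on the other vertices. For every simplex $\tau$ of $D^k$, the vertices of $f(\tau)$ and $f'(\tau)$ together span a simplex of $\G$. Hence $f'$ is simplicial, and linearly homotopic to $f$ relative to $\partial D^k$. After finitely many such steps, all vertices are mapped to $\mathcal H$. So is the whole disc, since $\mathcal H$ is full. The inclusion $\mathcal H \subset \G$ is thus a weak homotopy equivalence, and $\mathcal H$ is a deformation retract by Whitehead's theorem.

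It remains to prove $(*)$. Without the coloring requirement, common neighbors were constructed in~\cite{Ba} for two knots at distance two, and in~\cite{Mi} for the vertices of a simplex. We will combine two older devices. Brunnian patterns produce modifications that vanish after any one of several crossing changes, as in the work of Askitas and Kalfagianni~\cite{AK}. Bands impose prescribed conjugations between meridians, as in Johnson's construction of quotients of knot groups~\cite{Jn}. Put $m=r+2 \geq 5$.

\smallskip
\noindent
1) \emph{A link with bands.} Each $K_i$ arises from $K$ by one crossing change; if $K_i=K$, we change the crossing of a kink. As in~\cite{Ba,BK}, we represent these crossing changes by framed chords, which are disjoint by general position. Push two tongues of $K$ along the $i$-th chord, one from each end, until their tips run side by side in a small ball $B_i$. Inserting a full twist $\sigma^{2\varepsilon_i}$ between the two tips gives $K_i$. Here $\sigma$ generates the braid group on two strands, and $\varepsilon_i=\pm 1$.

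Pinch off the tips, to get a trivial link $O_i \cup O_i'$ in $B_i$. Then $K$ is recovered from the split link
$$L=K \cup (O_1 \cup O_1') \cup \cdots \cup (O_r \cup O_r')$$
by fusion along $2r$ bands, each joining $K$ to one of the small circles. Insert the trivial braid $\sigma^{-2\varepsilon_i}\sigma^{2\varepsilon_i}$ between $O_i$ and $O_i'$. Draw the first of these two clasps as a thin finger of $O_i$ whose tip is hooked around $O_i'$. Enclose the finger and a short arc of $O_i'$ in a solid cylinder $T_i$, disjoint from the bands, and let $c_i$ be one of the two crossings at the tip. Changing $c_i$ unhooks the finger, which can then be withdrawn inside $T_i$. The clasp $\sigma^{2\varepsilon_i}$ remains, so the fusion becomes $K_i$.

\smallskip
\noindent
2) \emph{A coloring of the link.} The group $\pi_1(S^3 \setminus L)$ is the free product of the group of $K$ and the groups $\pi_1(B_i \setminus L)$. The $i$-th of these is free on two meridians $x_i,y_i$, taken at the first clasp. Define a homomorphism
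$$\varphi \colon \pi_1(S^3 \setminus L) \longrightarrow S_m$$
by sending the meridians in the group of $K$ to $(1\;\,2)$, and by setting
$$\varphi(x_i)=(i\;\;i{+}1), \qquad \varphi(y_i)=(i{+}1\;\;i{+}2).$$
It is surjective and takes meridians to transpositions. A cross-section of $T_i$ below the tip meets $L$ in the two strands of the finger. By the Wirtinger relation at the tip, its boundary is conjugate to $[x_i,y_i]^{\pm 1}$. Hence $\varphi$ maps this boundary to a 3-cycle.

\smallskip
\noindent
3) \emph{Brunnian words.} Consider words in letters that carry labels in $\{1,\ldots,j\}$, with infinitely many letters of each label. Call such a word $j$-Brunnian if it becomes freely trivial whenever all letters with one given label are deleted. We claim that every element of the alternating group $A_m$ is the value of a $j$-Brunnian word, under a suitable assignment of 3-cycles to its letters.

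For $j=1$, this says that the 3-cycles generate $A_m$. For $j>1$, write the given element as a product of commutators $[g_k,h_k]$, using that $A_m$ is perfect. Represent each $g_k$ by a $(j-1)$-Brunnian word and each $h_k$ by a word in letters with label $j$, always with fresh letters. The resulting product of commutators is $j$-Brunnian, as claimed.

\smallskip
\noindent
4) \emph{Rerouting the bands.} Let $\beta$ be one of the $2r$ bands. Choose a small disc cutting across $\beta$, and move the base point to its center along a fixed path. Following the two halves of $\beta$ to $L$, we obtain two based meridians, whose images under $\varphi$ are transpositions $s$ and $t$. Choose $g \in A_m$ with $s=gtg^{-1}$, and an $r$-Brunnian word $w_\beta$ with value $g$.

For each letter occurring in $w_\beta$, say with label $i$, choose a new cross-section of $T_i$ and join it to the small disc by a thin strip. We route the strip so that $\varphi$ maps the based loop around this cross-section to the 3-cycle assigned to the letter. This is possible because $\varphi$ is onto and all 3-cycles are conjugate. The strip can be kept off the bands, by general position with respect to their cores. It can also be kept out of the cylinders: each $L \cap T_j$ is a rational tangle, so paths in $T_j \setminus L$ can be pushed into $\partial T_j \setminus L$. Finally, all strips can be made disjoint and embedded.

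The small disc, the strips and the cross-sections form a disc $D_\beta$, and the discs for different bands are disjoint. Let $P_\beta$ be the complement of the cross-sections in a slight enlargement of $D_\beta$. Its fundamental group is free on the letters of $w_\beta$. Choose a based loop $\gamma \colon [0,1] \to P_\beta$ representing $w_\beta$. Take a thin collar of the enlarged disc, with coordinate $u \in [0,1]$, in which $L$, the cylinders and $\beta$ are vertical, and with $u$ increasing from the side of $s$ to that of $t$. In this collar, replace $\beta$ by a thin band along the graph
$$\{(\gamma(u),u) \mid u \in [0,1]\},$$
framed by a constant direction of the disc. Having done this for all bands, we define $\widetilde K$ as the fusion of $L$ along the new bands.

\smallskip
The knot $\widetilde K$ is $\binom{m}{2}$-colorable. To see this, draw $L$ together with the new bands and color its arcs according to $\varphi$. Give both edges of each band the color obtained by transporting the color of $K$ along its core. A strand passing under a band is conjugated twice by the same transposition, so its color is unaffected. The equation $s=gtg^{-1}$ says that the transported color agrees with the color of $L$ at the far end of the band. We obtain a coloring of $\widetilde K$ which contains all the colors of $L$, and these generate $S_m$.

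Finally, change the crossing $c_i$ of $\widetilde K$ and withdraw the $i$-th finger. This does not disturb the bands, which avoid $T_i$. The cross-sections with label $i$ are now disjoint from the knot. Since $w_\beta$ is Brunnian, the loop $\gamma$ is null-homotopic in the union of $P_\beta$ with those cross-sections of $D_\beta$ that have label $i$. The graphs of the loops in a based null-homotopy are embedded arcs. They move the new band back to $\beta$, inside its collar and with constant framing. Once all bands have been moved back, we have the knot $K_i$, by step~1. Hence $d(\widetilde K,K_i) \leq 1$, which proves $(*)$ and Theorem~2.

\section{Speculation on higher homology}

Any $k$ primes congruent to $1$ modulo $4$ give a map $\G \to \Lambda^k$. It is tempting to expect a right inverse for suitable primes and every $k$. This would imply that $\G$ has non-trivial homology in all degrees. We have not been able to construct one for $k \geq 3$. Among other things, one needs many $k$-simplices whose vertices are pairwise distinguished by the invariants $\lambda_p$. The neighbors constructed in Section~4 do not help directly, since substituting them changes a map only by a homotopy.

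We also do not know whether $\G$ is aspherical, but there is a small test case. The knots $[1,2]$ and $[0,2,1,2]$ have fractions $3/2$ and $3/8$, so they are the same trefoil. Hence $O$, $3_1$, $5_2$, $7_6$ span a 3-simplex. The six connected sums of two of these four knots are
$$3_1, \quad 5_2, \quad 7_6, \quad 5_2 \# 7_6, \quad 3_1 \# 7_6, \quad 3_1 \# 5_2.$$
They are the vertices of an octahedral 2-sphere in $\G$. Products of ladders are aspherical, so the maps $\lambda_p$ cannot detect this sphere. Is it null-homotopic?

\end{document}
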